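\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{{\bf k}}
\newcommand{\id}{{\rm id}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\sect}[1]{\medskip\begin{center}{\bf #1}\end{center}\smallskip}
\begin{document}

\begin{center}
{\large\bf THE QUANTUM POINCAR\'E--BIRKHOFF--WITT THEOREM\\
VIA DIVIDED DERIVATIVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\it We give a short proof of Kharchenko's theorem that the
monotonic restricted words in hard super-letters form a basis of a character
Hopf algebra. In the associated graded algebra, the coproduct supplies
$q$-divided derivatives with respect to each super-letter, which treat all
smaller super-letters as constants. One formula for these operators yields
linear independence, the power relations, and the possible heights, in every
characteristic. No ordering of super-words, no leading terms, and no
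preliminary basis of the free algebra are needed.}\end{quote}

\sect{INTRODUCTION}

A character Hopf algebra is generated by an Abelian group $G$ of group-like
elements and by skew-primitive elements on which $G$ acts through characters.
Kharchenko [1, Thm.~2] showed that, when there are finitely many skew-primitive
generators, such an algebra has a basis of Poincar\'e--Birkhoff--Witt type. The
part of a Lie basis is played by the ``hard'' super-letters, which are iterated
skew commutators indexed by the standard words of Shirshov [2] and of Chen, Fox,
and Lyndon [3]. This article gives a simpler proof of that theorem. We keep the
original definitions of hardness and height, the field is arbitrary, and the
defining relations need not be homogeneous.

The proof in [1] orders the words in super-letters and shows, by straightening
and by comparing leading words, that the monotonic ones form a basis of the free
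algebra. It then takes a linear relation among restricted words and determines
its shape in three stages, by sorting the tensors in its coproduct [1, Lemmas
11--13]. Ufer [4] extended this method to triangular braidings. Gra\~na and
Heckenberger [5] clarified it by attaching a subquotient Hopf algebra to each
standard word. Their factorization theorem again starts from the monotonic basis
of the free algebra, and its proof uses two orders on monotonic super-words.
Zhou, Shen, and Lu [6] and Zhou [7] adapted the method to generators that are
not primitive, with the help of irreducible words and Gr\"obner bases.

Here we adjoin one super-letter at a time. Let $y$ be a super-letter in the
associated graded algebra, and let $B$ be the subalgebra generated by the
smaller ones. For all $i$ below a certain number $h$, the coproduct gives linear
maps $D_i$ with
$$D_i(by^j)=\qb{j}{i}\,by^{j-i},\qquad b\in B.$$
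Applying $D_i$ to a polynomial of degree $i$ in $y$ shows that
$1,y,\ldots,y^{h-1}$ are independent over $B$. Applying it to the relation for
$y^h$ shows that $y^h\in B$ and that the inner coefficients $\qb{h}{i}$ vanish.
The theorem follows from these facts. Thus the factorization of arbitrary words
into standard ones, the order on super-words, straightening, leading words, the
basis of the free algebra, and the sorting of tensors all disappear from the
proof.

The closest earlier work is [5]: the subalgebras and the ideal used below are
taken from there. Lemmas 1 and 2 are classical [8, Sec.~5.1]. Lemmas 3 and 4 are
weak forms of [1, Lemmas 6 and 8], stated for subalgebras as in [5, 6], and
their proofs streamline the computations made in those papers. The conclusion of
Lemma 6 is also known; compare [5] and [7, Thm.~C]. Operators of the form
$(f\otimes\id)\Delta$ are a familiar tool, going back at least to Nichols [9],
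and the way they are used here is modeled on freeness arguments for Hopf modules
[10]. Our contribution is the direct passage from Lemmas 3 and 4 to the theorem
through Lemma 5. All lemmas are proved in full. We quote only Shirshov's
bracketing theorem, which is needed to define super-letters, and the
$q$-binomial formula.

Section 1 contains the two facts about standard words that we need. In Sec.~2 we
pass to the graded algebra and locate skew commutators and coproducts of
super-letters. In Sec.~3 we state the theorem, construct the operators $D_i$,
and complete the proof. Section 4 records some consequences and extends the
proof to degrees in an ordered group.

\sect{1. STANDARD WORDS}

Words in the alphabet $x_1>x_2>\ldots>x_n$ are ordered lexicographically, with
the convention that a proper beginning of a word is {\it greater} than the word.
For all words $s,t,u,v$ we have $u>v\iff su>sv$, and
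\begin{equation}
\mbox{if $u>v$ and $u$ is not a beginning of $v$, then $us>vt$.}
\label{ord}
\end{equation}

{\bf Definition 1.} A nonempty word $w$ is {\it standard} if $w>vs$ whenever
$w=sv$ with $s$ and $v$ nonempty.

\smallskip
{\bf LEMMA 1.} {\it A nonempty word is standard if and only if it exceeds all
its proper nonempty endings.}

{\bf Proof.} Let $w=sv$ with $s,v$ nonempty. If $w>v$, then $w>vs$ by
(\ref{ord}). Conversely, let $w$ be standard and suppose that $v>w$. If $v$ is
not a beginning of $w$, then $vs>w$ by (\ref{ord}), which is impossible. If
$w=vs'$, then $vs'>vs$ gives $s'>s$. These two words have equal length, so
$s'v>sv=w$, which is again impossible. $\Box$

\smallskip
{\bf LEMMA 2.} {\it If $u>v$ are standard, then $uv$ is standard and $u>uv>v$.}

{\bf Proof.} Clearly $u>uv$. The inequality $uv>v$ follows from (\ref{ord})
unless $v=ut$; in that case $v>t$ by Lemma 1, and so $uv>ut=v$. A proper
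nonempty ending of $uv$ is either an ending of $v$, hence at most $v$, or has
the form $sv$ with $s$ a proper nonempty ending of $u$. In the latter case $u>s$
gives $uv>sv$. Now apply Lemma 1. $\Box$

\smallskip
{\bf Definition 2.} Every letter is a {\it standard bracketed word}. A bracketed
word $[[u][v]]$ is {\it standard} if the word $uv$ is standard, the bracketed
words $[u]$ and $[v]$ are standard, and either $u$ is a letter or
$[u]=[[u'][u'']]$ with $u''\le v$.

\smallskip
{\bf Shirshov's theorem} [2, Lemma 1]. {\it A standard word has exactly one
standard bracketing.}

\smallskip
From now on $[w]$ denotes this bracketing of $w$. If $[w]=[[u][v]]$, then
$u>w>v$ by Lemma 1.

\sect{2. SUBALGEBRAS GENERATED BY SUPER-LETTERS}

Let $H$ be a Hopf algebra over a field $\kk$, generated by an Abelian group $G$
of group-like elements and by elements $a_1,\ldots,a_n$ such that
\begin{equation}
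\Delta(a_i)=a_i\otimes1+g_i\otimes a_i,\qquad a_ig=\chi^i(g)\,ga_i\quad(g\in G),
\label{gen}
\end{equation}
where $g_i\in G$ and $\chi^i:G\to\kk^*$ are characters. Fix positive integers
$d_i=\deg x_i$. For a word $u$, let $g_u$ and $\chi^u$ be the products of the
$g_i$ and of the $\chi^i$ over the letters of $u$, and put $p_{uv}=\chi^u(g_v)$.
The same notation applies to polynomials that are homogeneous in each variable.
For such polynomials the {\it skew commutator} is $[U,V]=UV-p_{UV}VU$. Expanding
both sides gives
\begin{equation}
[[U,V],W]=[U,[V,W]]+p_{VW}\,[U,W]\,V-p_{UV}\,V\,[U,W].
\label{jac}
\end{equation}

{\bf Definition 3.} The {\it super-letter} $[u]$ is the polynomial obtained from
the standard bracketing of a standard word $u$ by reading the brackets as skew
commutators. Super-letters are ordered as their words are. A {\it super-word} is
a product $W$ of super-letters, possibly empty. A {\it $G$-super-word} is an
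expression $gW$ with $g\in G$; its degree is that of $W$. These expressions are
evaluated in $H$ by $x_i\mapsto a_i$.

\smallskip
{\bf The graded algebra.} Let $F_m\subseteq H$ be the span of the
$G$-super-words of degree at most $m$, and let $F_{-1}=0$. Since letters are
super-letters, $F_m$ is also spanned by the elements $gw$, where $w$ is a word
of degree at most $m$. By (\ref{gen}), the $F_m$ form an exhaustive bialgebra
filtration. Hence $\bar H=\bigoplus_m F_m/F_{m-1}$ is a graded bialgebra with
$\bar H_0=\kk[G]$. The classes $\bar a_i\in\bar H_{d_i}$ again satisfy
(\ref{gen}). Let $R$ be the subalgebra they generate. {\it Unless $H$ is
mentioned, super-words are evaluated in $R$.}

The projection $\pi:\bar H\to\kk[G]$ onto degree zero is an algebra map. For
every word $W$, and therefore for every super-word,
\begin{equation}
(\pi\otimes\id)\Delta(W)=g_W\otimes W,\qquad
(\id\otimes\pi)\Delta(W)=W\otimes1.
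\label{ends}
\end{equation}
In particular $(\id\otimes\pi)\Delta(gr)=gr\otimes g$ for $g\in G$ and $r\in R$,
and consequently
\begin{equation}
\bar H=\bigoplus_{g\in G}gR.
\label{sum}
\end{equation}

For a standard word $u$, extend $\chi^u$ linearly to $\kk[G]$ and define maps of
$\bar H$ by
$$\sigma_u=(\chi^u\pi\otimes\id)\Delta,\qquad
\delta_u(z)=[u]\,z-\sigma_u(z)\,[u].$$
The map $\sigma_u$ is an algebra endomorphism with $\sigma_u(g)=\chi^u(g)g$ and
$\sigma_u(W)=p_{uW}W$. By coassociativity,
$\Delta\sigma_u=(\sigma_u\otimes\id)\Delta$. Furthermore,
\begin{equation}
\delta_u(W)=[[u],W],\qquad\delta_u(g)=0,\qquad
\delta_u(zz')=\delta_u(z)z'+\sigma_u(z)\delta_u(z').
\label{leib}
\end{equation}

For a standard word $w$, let $A_w$ be the unital subalgebra of $R$ generated by
the super-letters $[t]$ with $t\le w$, and let $B_w$ be the one generated by
those with $t<w$. They are spanned by super-words, so they are graded and stable
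under every $\sigma_u$ and under conjugation by $G$. Hence the linear spans
$GA_w$ and $GB_w$ are graded subalgebras of $\bar H$.

\smallskip
{\bf LEMMA 3.} {\it If $u>v$ are standard, then $\delta_u(A_v)\subseteq A_{uv}$
and $\delta_u(B_v)\subseteq B_{uv}$. For every standard $u$ we have
$\delta_u(B_u)\subseteq B_u$.}

{\bf Proof.} For a given $u$ it is enough to show that
\begin{equation}
\delta_u([t])\in A_{ut}\quad\mbox{for all standard }t<u.
\label{red}
\end{equation}
Indeed, $t<ut<u$ by Lemma 2. So both $[t]$ and $\delta_u([t])$ then lie in
$A_{uv}$ if $t\le v$, in $B_{uv}$ if $t<v$, and in $B_u$ in any case. The
Leibniz rule (\ref{leib}) gives the three inclusions.

We use induction on the length of $u$. If $u$ is a letter, or if
$[u]=[[u'][u'']]$ with $u''\le t$, then $[[u][t]]$ is standard by Lemma 2, and
$\delta_u([t])=[ut]$. Otherwise $u''>t$. Then $u''t$ is standard and
$u'>u''>u''t>t$. By (\ref{jac}),
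$$\delta_u([t])=\delta_{u'}\delta_{u''}([t])
+p_{u''t}\,\delta_{u'}([t])\,[u'']-p_{u'u''}\,[u'']\,\delta_{u'}([t]).$$
The lemma holds for $u''$ and $u'$, so the first term lies in
$\delta_{u'}(A_{u''t})\subseteq A_{ut}$. Likewise
$\delta_{u'}([t])\in A_{u't}\subseteq A_{ut}$, because $t<u''t$. Finally
$[u'']\in A_{ut}$, because $u>u''$ implies $ut>u''$ by (\ref{ord}). This proves
(\ref{red}). $\Box$

\smallskip
{\bf LEMMA 4.} {\it For every standard word $w$,}
$$\Delta([w])\in[w]\otimes1+GB_w\otimes R.$$

{\bf Proof.} We use induction on the length of $w$; for letters this is
(\ref{gen}). Let $[w]=[[u][v]]$ and write $\Delta([u])=[u]\otimes1+E$, so that
$E\in GB_u\otimes R$. Since
$p_{uv}\Delta([v])=\Delta\sigma_u([v])=(\sigma_u\otimes\id)\Delta([v])$, we have
$$\Delta([w])=(\delta_u\otimes\id)\Delta([v])
+E\,\Delta([v])-p_{uv}\,\Delta([v])\,E.$$
As $\Delta([v])\in[v]\otimes1+GB_v\otimes R$, Lemma 3 and (\ref{leib}) place the
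first term in $[w]\otimes1+GB_w\otimes R$. It remains to check that
$\Delta([v])$ and $E$ belong to the algebra $GB_w\otimes R$. For $\Delta([v])$
this holds because $v<w$. By (\ref{ends}), the left factors of $E$ can be chosen
of degree less than $\deg u$. They then involve only super-letters $[t]$ with
$t<u$ and $\deg t<\deg u$. Such a word $t$ does not begin with $u$, and so
$t<uv=w$ by (\ref{ord}). $\Box$

\sect{3. THE BASIS THEOREM}

We say that a power $[u]^j$, $j\ge1$, {\it descends} if, in $H$, it is a linear
combination of super-words of degree $j\deg u$ in super-letters smaller than
$[u]$ and of $G$-super-words of degree less than $j\deg u$. The next three
definitions are those of [1].

\smallskip
{\bf Definition 4.} A super-letter is {\it hard} if its first power does not
descend.

\smallskip
{\bf Definition 5.} The {\it height} of $[u]$ is the least positive integer $h$
such that

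(1) $p_{uu}$ is a root of unity of some order $e\ge1$, and either $h=e$, or
$h=el^k$ with $l={\rm char}\,\kk>0$;

(2) $[u]^h$ descends.

\noindent If there is no such integer, the height is infinite.

\smallskip
{\bf Definition 6.} A $G$-super-word $g[u_1]^{n_1}\cdots[u_k]^{n_k}$ is
{\it monotonic} if $u_1<\ldots<u_k$. It is {\it restricted} if, in addition,
each $n_i$ is less than the height of $[u_i]$.

\smallskip
{\bf THEOREM} (Kharchenko). {\it The monotonic restricted $G$-super-words in
hard super-letters form a basis of $H$.}

\smallskip
For the next three lemmas, fix a standard word $u$ and put
$$y=[u]\in R,\qquad q=p_{uu},\qquad A=A_u,\qquad B=B_u.$$
Let $B^+$ be the sum of the components of $B$ of positive degree. By Lemma 3,
$yb=\sigma_u(b)y+\delta_u(b)\in B^+y+B^+$ for $b\in B^+$. Therefore
$$A=\sum_{j\ge0}By^j,\qquad\mbox{and}\qquad I=\sum_{j\ge0}B^+y^j$$
is a graded ideal of $A$, stable under conjugation by $G$. Let $h=h(u)$ be the
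least positive integer with $y^h\in I$, or $h=\infty$ if there is none. The
classes of the $y^j$ with $0\le j<h$ span $A/I$. They are nonzero and have
distinct degrees, so they form a basis.

Recall the $q$-binomial formula [11, Sec.~IV.2]: if $XY=qYX$, then
\begin{equation}
(X+Y)^j=\sum_{i=0}^j\qb{j}{i}\,Y^{j-i}X^i.
\label{bin}
\end{equation}
Here $\qb{j}{i}$ is the value at $q$ of the Gaussian polynomial
$(j)!_q/\bigl((i)!_q\,(j-i)!_q\bigr)$, where $(j)!_q=(1)_q\cdots(j)_q$ and
$(j)_q=1+q+\ldots+q^{j-1}$.

\smallskip
{\bf LEMMA 5.} {\it For each $i$ with $0\le i<h$ there is a linear map
$D_i:A\to R$ such that, for all $b\in B$ and $j\ge0$,
\begin{equation}
D_i(by^j)=\qb{j}{i}\,by^{j-i},
\label{der}
\end{equation}
the right-hand side being zero for $j<i$.}

{\bf Proof.} By Lemma 4, $\Delta$ maps $A$ into the algebra $GA\otimes R$. We
compute modulo its ideal $GI\otimes R$, which contains $GB^+\otimes R$. Lemma 4
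and the first formula in (\ref{ends}) give
$$\Delta([t])\equiv g_t\otimes[t]\quad(t<u),\qquad
\Delta(y)\equiv y\otimes1+g_u\otimes y.$$
Since $yg_u=qg_uy$, formula (\ref{bin}) applies to $X=y\otimes1$ and
$Y=g_u\otimes y$. For a super-word $W$ in super-letters smaller than $[u]$, it
yields
$$\Delta(Wy^j)\equiv\sum_{k=0}^j\qb{j}{k}\,g_Wg_u^{j-k}y^k\otimes Wy^{j-k}.$$
By (\ref{sum}), there is a linear form $f_i$ on $GA$ that sends $ga$, for
$g\in G$ and $a\in A$, to the coefficient of $y^i$ in the class of $a$ in $A/I$.
It vanishes on $GI$. Hence $D_i=(f_i\otimes\id)\Delta$ satisfies (\ref{der}) for
$b=W$, and such super-words span $B$. $\Box$

\smallskip
{\bf LEMMA 6.} {\it The powers $y^j$, $0\le j<h$, form a basis of $A$ as a left
$B$-module. If $h$ is finite, then $y^h\in B$ and $\qb{h}{i}=0$ for $0<i<h$.}

{\bf Proof.} Suppose that $b_0+b_1y+\ldots+b_iy^i=0$, where $b_j\in B$ and
$i<h$. Applying $D_i$ gives $b_i=0$. So the powers in question are independent
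over $B$, and this settles the case $h=\infty$.

Let $h$ be finite. As $y^h\in I$, comparison of degrees gives
$y^h=\sum_{j<h}b_jy^j$ with $b_j\in B^+$. Thus the lower powers also span $A$
over $B$. For $0<i<h$, applying $D_i$ gives
$$\qb{h}{i}\,y^{h-i}=b_i+\sum_{i<j<h}\qb{j}{i}\,b_jy^{j-i}.$$
All exponents here are less than $h$, so we may compare coefficients. Those of
$y^{h-i}$ give $\qb{h}{i}=0$, and those of $y^0$ give $b_i=0$. Hence
$y^h=b_0\in B$. $\Box$

\smallskip
{\bf LEMMA 7.} {\it The super-letter $[u]$ is hard if and only if $h>1$, and in
that case its height is $h$.}

{\bf Proof.} By the construction of $\bar H$, the power $[u]^j$ descends if and
only if $y^j\in B$. Since $B^+\subseteq I$, Lemma 6 shows that $h$ is the least
such $j$, and that there is none when $h=\infty$. It only remains to verify
condition (1) of Definition 5 when $1<h<\infty$.

From $(h)_q=\qb{h}{1}=0$ we get $q^h=1$. Write $h=er$, where $e$ is the order of
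$q$. We have $\qb{e}{i}=0$ for $0<i<e$, because $(e)_q$ is the only vanishing
factor in the defining quotient. In the algebra
$\kk\langle X,Y\rangle/(XY-qYX)$, formula (\ref{bin}) and Lemma 6 therefore give
$$(X^e+Y^e)^r=(X+Y)^h=X^{er}+Y^{er}.$$
The elements $X^e$ and $Y^e$ commute and are algebraically independent, so
$(1+z)^r=1+z^r$ in $\kk[z]$. In characteristic zero this forces $r=1$. In
characteristic $l>0$, write $r=l^kr'$ with $r'$ prime to $l$. The coefficient of
$z^{l^k}$ in $(1+z)^r=(1+z^{l^k})^{r'}$ is $r'\ne0$, and so $r'=1$. $\Box$

\smallskip
{\bf Proof of the theorem.} Fix $m$, and let $u_1<\ldots<u_N$ be all the
standard words of degree at most $m$. In degrees at most $m$, the algebra
$B_{u_1}$ coincides with $\kk$, the algebra $B_{u_{i+1}}$ with $A_{u_i}$, and
$R$ with $A_{u_N}$. By Lemma 6 and induction on $i$, those products
$$[u_1]^{n_1}\cdots[u_i]^{n_i},\qquad 0\le n_j<h(u_j),$$
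whose degree is at most $m$ form a basis of $A_{u_i}$ in these degrees. For
$i=N$ they are, by Lemma 7, exactly the monotonic restricted super-words in hard
super-letters of degree at most $m$. By (\ref{sum}), the monotonic restricted
$G$-super-words in hard super-letters of degree $m$ thus form a basis of
$\bar H_m=F_m/F_{m-1}$. This holds for every $m$, so their values in $H$ form a
basis of $H$. $\Box$

\sect{4. SOME CONSEQUENCES}

The first statement below comes from the proof of Lemma 7, and the second from
the induction just carried out.

\smallskip
{\bf COROLLARY 1.} {\it The height of a hard super-letter $[u]$ is the least $h$
for which $[u]^h$ descends. Condition $(1)$ of Definition $5$ holds for this $h$
automatically.}

\smallskip
{\bf COROLLARY 2.} {\it For every standard word $u$, the monotonic restricted
super-words in hard super-letters not exceeding $[u]$ form a basis of $A_u$.}

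\smallskip
{\bf Degrees in an ordered group.} A footnote in [1] allows $d_1,\ldots,d_n$ to
be positive elements of any linearly ordered Abelian group. Our proof covers
this case too. Let $M$ be the monoid generated by the $d_i$. Every infinite
sequence in ${\mathbb N}^n$ has a term that is componentwise at most some later
term (Dickson's lemma). Hence $M$ is well ordered, and only finitely many words
have a given degree. Index the filtration by $M$, and replace $F_{m-1}$ with
$\sum_{c<m}F_c$. Lemmas 1--7 and their proofs are unchanged. In the proof of the
theorem, replace the degrees at most $m$ with the degrees $c\in M$ such that
$m-c\in M$. A word of such a degree is a beginning of a word of degree $m$, so
the list $u_1,\ldots,u_N$ is again finite, and the same induction applies. Since
$M$ is well ordered, a homogeneous basis of $\bar H$ again lifts to a basis of
$H$.

\sect{REFERENCES}
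\begin{enumerate}

\item V. K. Kharchenko, ``A quantum analog of the Poincar\'e--Birkhoff--Witt
theorem,'' {\it Algebra and Logic}, {\bf 38}, No. 4, 259--276 (1999);
arXiv:math/0005101.

\item A. I. Shirshov, ``On free Lie rings,'' {\it Mat. Sb.}, {\bf 45}(87),
No. 2, 113--122 (1958).

\item K. T. Chen, R. H. Fox, and R. C. Lyndon, ``Free differential calculus IV.
The quotient groups of the lower central series,'' {\it Ann. Math.}, {\bf 68},
81--95 (1958).

\item S. Ufer, ``PBW bases for a class of braided Hopf algebras,''
{\it J. Algebra}, {\bf 280}, 84--119 (2004); arXiv:math/0311504.

\item M. Gra\~na and I. Heckenberger, ``On a factorization of graded Hopf
algebras using Lyndon words,'' {\it J. Algebra}, {\bf 314}, 324--343 (2007);
arXiv:math/0608678.

\item G.-S. Zhou, Y. Shen, and D.-M. Lu, ``The structure of connected (graded)
Hopf algebras,'' {\it Adv. Math.}, {\bf 372}, 107292 (2020); arXiv:1904.01918.

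\item G.-S. Zhou, ``Coideal subalgebras of pointed and connected Hopf
algebras,'' arXiv:2301.02139.

\item M. Lothaire, {\it Combinatorics on Words}, Addison-Wesley, Reading, MA
(1983).

\item W. D. Nichols, ``Bialgebras of type one,'' {\it Comm. Algebra}, {\bf 6},
1521--1552 (1978).

\item M. Takeuchi, ``Relative Hopf modules---equivalences and freeness
criteria,'' {\it J. Algebra}, {\bf 60}, 452--471 (1979).

\item C. Kassel, {\it Quantum Groups}, {\it Grad. Texts Math.}, {\bf 155},
Springer, New York (1995).

\end{enumerate}
\end{document}
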